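\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[a4paper,total={6.5in,9.5in}]{geometry}

\newtheorem{assumption}{Assumption}
\newtheorem{lemma}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}[section]

\newcommand{\real}{\mathbb R}
\newcommand{\I}{\mathbb I}
\newcommand{\bp}{\mathbf p}
\newcommand{\bq}{\mathbf q}
\newcommand{\br}{\mathbf r}
\newcommand{\bR}{\mathbf R}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\vp}{\widetilde{\mathbf p}}

\title{Deriving the Distribution of Welfare from Reservation Prices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Cap\'eau, De Sadeleer, and Maes (2023) show that choice and transition probabilities determine the distribution of every nested opportunity set welfare measure, however heterogeneous preferences may be. I derive their theorems from one observation: these probabilities are the distribution functions of vectors of reservation prices, and welfare is a known function of such a vector. Their formula for welfare levels is then a single value of a distribution function, as are their formulas for the compensating and equivalent variation. The same observation yields the joint distribution of welfare levels and differences, both in its original form and in a form without derivatives.
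\end{abstract}

\section{Introduction}

Discrete choice models are widely used to evaluate taxes, subsidies, and other price changes. Individuals who look alike in the data may value the same alternative very differently, so the object of such an evaluation is a distribution of welfare. The question is whether demand determines this distribution when preferences are left unspecified.

Cap\'eau, De Sadeleer, and Maes (2023), henceforth CDM, give a positive answer for nested opportunity set (NOS) measures, a class that includes money metric utilities (MMUs). Their main result, Theorem~1, expresses the joint distribution of welfare and choice through transition probabilities. Their Theorem~2 does the same for welfare levels and differences. Four further theorems treat the compensating and equivalent variation (CV and EV).

This paper obtains all six theorems from one change of variables. Fix a bundle, and let $\bR$ list the prices at which each alternative would be just as good as that bundle. The statements ``the bundle is chosen,'' ``welfare is at least $w$,'' and ``the CV is at most $z$'' all take the form $\bR\le\bq$ for a known vector $\bq$. The first shows that demand is the distribution function of $\bR$. The others indicate where to evaluate it.

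CDM first show that the welfare level exists. They then prove one lemma for welfare and another for the CV, and work through a separate chain of utility inequalities for each of Theorems~1 and 3--6, Corollary~1, and Proposition~1. Here one short lemma replaces the preparatory steps, and the seven calculations become substitutions. For Theorem~1 taken alone the gain is small, since its original proof is already brief: I dispense with the existence step and the boundary conditions it requires, but Lemma~\ref{lem}(b) below is CDM's Lemma~1, proved again in new coordinates. The larger gain is that the argument need not be repeated. In particular, identification of levels and differences becomes immediate and requires no differentiation.

\paragraph{Related literature.}
NOS measures originate with Fleurbaey (2009), and the discrete formulation used here is that of CDM. Reading demand as a distribution function is an old idea. It is standard for reservation prices in binary choice (Hanemann, 1984) and for utility differences in additive multinomial models (McFadden, 1981). For additive models with income effects, Dagsvik and Karlstr\"om (2005) build the random expenditure function from alternative-specific expenditures, which are reservation prices in another guise, and de Palma and Kilani (2011) connect the CV to transition probabilities.

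Under unrestricted heterogeneity, the marginal distributions of the CV and EV are due to Bhattacharya (2015, 2018). Bhattacharya and Martin (2026) and Fukasawa (2026) derive such marginal formulas without boundary conditions on utility. The argument closest to mine is that of Bhattacharya and Komarova (2021, Theorem~1). By inverting the utility of the outside option, they find the distribution of one coordinate of the indifference set through the chosen bundle. I invert all the utilities and retain the whole vector. For the full NOS class, I know of no earlier proof besides that of CDM.

\paragraph{Outline of the paper.}
Section~\ref{sec:frame} sets out the model and proves the lemma. Section~\ref{sec:dist} derives the distributions, and Section~\ref{sec:conc} concludes. The Appendix proves Theorem~\ref{thm:diff} and examines the derivative that appears in it.

\section{Conceptual framework}\label{sec:frame}

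Income $y$ is fixed throughout. Inequalities between vectors and the minimum $\ba\wedge\bb$ are taken coordinate by coordinate, and a scalar added to a vector is added to each coordinate. The vector $(p_k,\bq_{-k})$ is $\bq$ with its $k$th entry replaced by $p_k$.

\subsection{Discrete choice model}

\paragraph{Preferences and choice.}
There are $n$ alternatives. An individual of type $\eta$ who buys $c$ at price $q_c$ obtains utility $U^\eta_c(y-q_c)$, which is measurable in $\eta$.

\begin{assumption}\label{a1}
Every $U^\eta_c:\real\to\real$ is continuous and strictly increasing.
\end{assumption}

\begin{assumption}\label{a2}
The distribution of $\eta$ is the same at all prices and incomes, and individuals keep their type when prices change.
\end{assumption}

\begin{assumption}\label{a3}
Type $\eta$ chooses $k$ at prices $\bq$, written $k=J^\eta(\bq,y)$, if and only if $U^\eta_k(y-q_k)\ge\max_cU^\eta_c(y-q_c)$. At each $\bq$, ties have probability zero.
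\end{assumption}

\paragraph{Choice and transition probabilities.}
Cross-sectional and panel data reveal, respectively,
\[
P_i(\bq,y)=\Pr[i=J^\eta(\bq,y)],\qquad
P_{i,j}(\bq,\bq',y)=\Pr[i=J^\eta(\bq,y),\ j=J^\eta(\bq',y)].
\]
As in CDM, identification presumes that these functions are known at the prices where they are evaluated.

\subsection{NOS welfare measures}

A NOS measure is specified by a closed set $\Lambda\subseteq\real$ and a continuous path of virtual prices $\vp:\Lambda\to\real^n$ whose coordinates are nonincreasing. The opportunity set with index $\lambda$ offers each alternative $c$ together with at most $y-\widetilde p_c(\lambda)$ units of money. The welfare of the bundle $(y-p_k,k)$ is
\begin{equation}\label{eq:W}
W^\eta(y-p_k,k)=\sup\Big\{\lambda\in\Lambda \;\Big|\; U^\eta_k(y-p_k)\ge\max_cU^\eta_c\big(y-\widetilde p_c(\lambda)\big)\Big\},
\end{equation}
where $\sup\emptyset=-\infty$. The MMU with reference prices $\bp^{ref}$ corresponds to $\Lambda=\real$ and $\vp(\lambda)=\bp^{ref}+y-\lambda$.

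CDM also require the sets to be strictly nested, which I do not need, and they impose the following boundary conditions. These play no part in Theorem~\ref{thm:level}.

\begin{assumption}\label{a4}
For each $\eta$, the functions $U^\eta_1,\dots,U^\eta_n$ have the same range.\footnote{Given Assumption~\ref{a1}, this is equivalent to condition (R1) of CDM.} Every $\widetilde p_c$ is unbounded above, and at least one is unbounded below.
\end{assumption}

\subsection{Reservation prices}

Fix a bundle $(y-p_k,k)$. Its vector of \emph{reservation prices} is the random vector $\bR$ with entries
\begin{equation}\label{eq:R}
R_c=\inf\big\{t\in\real \mid U^\eta_c(y-t)\le U^\eta_k(y-p_k)\big\}\in[-\infty,\infty].
\end{equation}

\begin{lemma}\label{lem}
Under Assumptions~\ref{a1} and~\ref{a3}, for all $\bq\in\real^n$ and $w\in\Lambda$,
\begin{enumerate}
\item[(a)] $\bR\le\bq$ if and only if $p_k\le q_k$ and $k=J^\eta\big((p_k,\bq_{-k}),y\big)$;
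\item[(b)] $\bR\le\vp(w)$ if and only if $w\le W^\eta(y-p_k,k)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Assumption~\ref{a1}, the set in \eqref{eq:R} is $\{t\in\real\mid R_c\le t\}$, and $R_k=p_k$. Thus
\begin{equation}\label{eq:key}
R_c\le q_c\iff U^\eta_k(y-p_k)\ge U^\eta_c(y-q_c).
\end{equation}
Coordinate $k$ of $\bR\le\bq$ therefore gives the first condition in (a), and the other coordinates give the second. Moreover, \eqref{eq:W} becomes
\begin{equation}\label{eq:phi}
W^\eta(y-p_k,k)=\varphi(\bR),\qquad\text{where}\quad \varphi(\br)=\sup\{\lambda\in\Lambda\mid \br\le\vp(\lambda)\}.
\end{equation}
Since $\vp$ is continuous and nonincreasing, the last set is a closed initial segment of the closed set $\Lambda$. It thus equals $\{\lambda\in\Lambda\mid\lambda\le\varphi(\br)\}$, which proves (b).
\end{proof}

The function $\varphi$ does not depend on the type and is known to the researcher. For an MMU, it is $\varphi(\br)=y-\max_c(r_c-p^{ref}_c)$.

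\section{Distribution of welfare levels and welfare differences}\label{sec:dist}

\subsection{Distribution of welfare levels}

Assumptions~\ref{a1}--\ref{a3} are in force from here on.

\begin{thm}[CDM, Theorem 1]\label{thm:level}
For all alternatives $j,k$, prices $p_k\in\real$ and $\bp'\in\real^n$, and $w\in\Lambda$,
\[
\Pr\big[w\le W^\eta(y-p_k,k),\ j=J^\eta(\bp',y)\big]
=P_{j,k}\big(\bp',(p_k,\vp_{-k}(w)),y\big)\,\I[p_k\le\widetilde p_k(w)].
\]
\end{thm}

\begin{proof}
By Lemma~\ref{lem}(b), the first event on the left is $\bR\le\vp(w)$. Apply Lemma~\ref{lem}(a) with $\bq=\vp(w)$.
\end{proof}

This proof uses Lemma~\ref{lem}(a) only along the path $\vp$. Leaving $\bq$ free gives the entire distribution of reservation prices. Fix initial prices $\bp$, final prices $\bp'$, and alternatives $i,j$. Let $\bR$ and $\bR'$ be the reservation prices of $(y-p_i,i)$ and $(y-p'_j,j)$, and let $W_0=\varphi(\bR)$ and $W_1=\varphi(\bR')$ be the welfare levels of these bundles. Applying Lemma~\ref{lem}(a) to each bundle yields the following.

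\begin{corollary}\label{cor:cdf}
For all $\bq,\bq'\in\real^n$,
\begin{align}
\Pr[\bR\le\bq]&=P_i\big((p_i,\bq_{-i}),y\big)\,\I[p_i\le q_i],\label{eq:F}\\
\Pr[\bR\le\bq,\ \bR'\le\bq']&=P_{i,j}\big((p_i,\bq_{-i}),(p'_j,\bq'_{-j}),y\big)\,\I[p_i\le q_i]\,\I[p'_j\le q'_j].\label{eq:G}
\end{align}
\end{corollary}

Write $G(\bq,\bq')$ for the distribution function in \eqref{eq:G}. With $i=k$, Theorem~\ref{thm:level} reports the value $G(\vp(w),\bp')$.

The cross-sectional results of CDM are values of \eqref{eq:F}. Taking $\bq=\vp(w)$ gives $\Pr[w\le W_0]$. Next, $i$ is chosen at $\bp$ exactly when $\bR\le\bp$, and two upper bounds on $\bR$ combine into their minimum. Taking $\bq=\bp\wedge\vp(w)$ and summing over $i$, we find that welfare in the chosen bundle is at least $w$ with probability
\[
\sum_iP_i\big(\bp\wedge\vp(w),y\big)\,\I[p_i\le\widetilde p_i(w)].
\]

\subsection{Joint distribution of levels and differences}

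The types that choose $i$ before the price change and $j$ after it form the event $T=\{\bR\le\bp,\ \bR'\le\bp'\}$. Evaluating $G$ at $(\bp\wedge\ba,\bp'\wedge\bb)$ gives, for all $\ba,\bb\in\real^n$,
\begin{equation}\label{eq:T}
\Pr[T,\ \bR\le\ba,\ \bR'\le\bb]=P_{i,j}(\bp\wedge\ba,\ \bp'\wedge\bb,\ y)\,\I[p_i\le a_i]\,\I[p'_j\le b_j].
\end{equation}

\subsubsection{Differences measured by the CV and EV}

With the sign conventions of CDM, the CV and EV solve
\[
\max_cU^\eta_c(y-p'_c-CV)=\max_cU^\eta_c(y-p_c),\qquad
\max_cU^\eta_c(y-p_c-EV)=\max_cU^\eta_c(y-p'_c).
\]
The left-hand sides are strictly decreasing in the unknowns. On $T$, the right-hand sides are $U^\eta_i(y-p_i)$ and $U^\eta_j(y-p'_j)$. By \eqref{eq:key}, it follows that on $T$,
\[
CV\le z\iff\bR\le\bp'+z,\qquad EV\le z\iff\bR'\le\bp+z.
\]
Each result in Table~\ref{tab} is therefore an instance of \eqref{eq:T}. Marginal and conditional versions follow by summing over $i$ or $j$ and dividing by the probability of the conditioning event.

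\begin{table}[ht]
\centering
\begin{tabular}{llll}
\toprule
Event, jointly with $T$ & $\ba$ & $\bb$ & Result in CDM\\
\midrule
$w\le W_0,\ z\le W_1$ & $\vp(w)$ & $\vp(z)$ & Proposition 1\\
$CV\le z$ & $\bp'+z$ & $\bp'$ & Theorem 3\\
$w\le W_0,\ CV\le z$ (MMU at $\bp'$) & $\bp'+\min(z,y-w)$ & $\bp'$ & Theorem 4\\
$EV\le z$ & $\bp$ & $\bp+z$ & Theorem 5\\
$w\le W_0,\ EV\le z$ (MMU at $\bp$) & $\bp+y-w$ & $\bp+z$ & Theorem 6\\
\bottomrule
\end{tabular}
\caption{Substitutions in Equation~\eqref{eq:T}}\label{tab}
\end{table}

\subsubsection{Differences in a general NOS measure}

Now add Assumption~\ref{a4}. Reservation prices are then finite, and $\varphi$ maps $\real^n$ into $\Lambda$, because the closed set in \eqref{eq:phi} is nonempty and bounded above. Hence $W_1-W_0$ is well defined. If $\Lambda\ne\real$, extend the path to all real $x$ by $\vp(x)=\vp(\min\{\lambda\in\Lambda\mid\lambda\ge x\})$; this is possible since Assumption~\ref{a4} makes $\Lambda$ unbounded above. The equivalence of $w\le\varphi(\br)$ and $\br\le\vp(w)$ then holds for every real $w$. In particular, $\varphi$ is Borel measurable.

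For $w,z\in\real$, the event of interest is
\[
E=T\cap\{w\le W_0,\ W_1-W_0\le z\}.
\]
It is an event about $(\bR,\bR')$, whose distribution function $G$ is known. Therefore
\begin{equation}\label{eq:push}
\Pr[E]=\int_{\br\le\bp,\ \br'\le\bp'}\I\big[w\le\varphi(\br),\ \varphi(\br')-\varphi(\br)\le z\big]\,dG(\br,\br'),
\end{equation}
which settles identification.

CDM give a different expression, which has the practical advantage of using only a two-parameter family of prices. It is based on the function
\[
h(w,x,s)=P_{i,j}\big(\bp\wedge\vp(w)\wedge\vp(x),\ \bp'\wedge\vp(s),\ y\big)\,\I[p'_j\le\widetilde p_j(s)].
\]
This function can jump in $s$, so its derivative $\partial_3h$ must be allowed to contain point masses, as it does in CDM's second proof of their Theorem~4. To make this precise, consider the difference quotients
\[
D_\varepsilon(x)=\frac{h(w,x,x+z)-h(w,x,x+z+\varepsilon)}{\varepsilon}\;\I\big[p_i\le\min(\widetilde p_i(w),\widetilde p_i(x))\big].
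\]

\begin{thm}[CDM, Theorem 2]\label{thm:diff}
Under Assumptions~\ref{a1}--\ref{a4}, for all $w,z\in\real$,
\begin{equation}\label{eq:diff}
\Pr[E]=-\int_{-\infty}^{\infty}\partial_3h(w,x,x+z)\,\I\big[p_i\le\min(\widetilde p_i(w),\widetilde p_i(x))\big]\,dx,
\end{equation}
in the following sense. As $\varepsilon\downarrow0$, the measures $D_\varepsilon(x)\,dx$ converge weakly to a finite measure $\mu$ with total mass $\Pr[E]$. In particular, $\int D_\varepsilon(x)\,dx\to\Pr[E]$.
\end{thm}

No smoothness is assumed. Appendix~\ref{app:der} shows that the ordinary right derivative can be used in \eqref{eq:diff} exactly when $\mu$ has a density.

\section{Concluding remarks}\label{sec:conc}

Choice and transition probabilities are distribution functions of reservation prices, and the welfare formulas of CDM follow from this fact. Under Assumption~\ref{a4}, the indifference set through a bundle consists of the $n$ points $(y-R_c,c)$, so Corollary~\ref{cor:cdf} identifies the distribution of that set itself. It therefore also identifies the distribution of any Borel function of the indifference set, whether or not that function comes from nested opportunity sets. For example, cross-sectional data determine the joint distribution of several NOS measures at the same bundle. I have not revisited the estimation methods or the bounds on transition probabilities in Section~5 of CDM.

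\begin{thebibliography}{99}
\footnotesize

\bibitem{b15} Bhattacharya, D. (2015). Nonparametric welfare analysis for discrete choice. \emph{Econometrica} 83, 617--649.

\bibitem{b18} Bhattacharya, D. (2018). Empirical welfare analysis for discrete choice: Some general results. \emph{Quantitative Economics} 9, 571--615.

\bibitem{bk} Bhattacharya, D., and T. Komarova (2021). Incorporating social welfare in program-evaluation and treatment choice. arXiv:2105.08689.

\bibitem{bm} Bhattacharya, D., and R. J. Martin (2026). Unobserved consideration and consumer welfare. arXiv:2611.07774.

\bibitem{cdm} Cap\'eau, B., L. De Sadeleer, and S. Maes (2023). Identifying the distribution of welfare from discrete choice. arXiv:2303.02645.

\bibitem{dk} Dagsvik, J. K., and A. Karlstr\"om (2005). Compensating variation and Hicksian choice probabilities in random utility models that are nonlinear in income. \emph{Review of Economic Studies} 72, 57--76.

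\bibitem{dpk} de Palma, A., and K. Kilani (2011). Transition choice probabilities and welfare analysis in additive random utility models. \emph{Economic Theory} 46, 427--454.

\bibitem{fl} Fleurbaey, M. (2009). Beyond GDP: The quest for a measure of social welfare. \emph{Journal of Economic Literature} 47, 1029--1075.

\bibitem{fo} Folland, G. B. (1999). \emph{Real Analysis: Modern Techniques and Their Applications}, 2nd ed. Wiley.

\bibitem{fu} Fukasawa, T. (2026). Welfare analysis in non-quasi-linear discrete choice models and quasi-linear approximation. arXiv:2612.42658.

\bibitem{ha} Hanemann, W. M. (1984). Welfare evaluations in contingent valuation experiments with discrete responses. \emph{American Journal of Agricultural Economics} 66, 332--341.

\bibitem{mc} McFadden, D. (1981). Econometric models of probabilistic choice. In C. F. Manski and D. McFadden (eds.), \emph{Structural Analysis of Discrete Data with Econometric Applications}. MIT Press.

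\end{thebibliography}

\appendix
\begin{center}\Large Appendix\end{center}

\section{Proof of Theorem~\ref{thm:diff}}\label{app:proof}

Put $A=T\cap\{w\le W_0\}$ and $X=W_1-z$, so that $E=A\cap\{X\le W_0\}$. Equation~\eqref{eq:T} with $\ba=\vp(w)\wedge\vp(x)$ and $\bb=\vp(s)$ gives
\[
h(w,x,s)\,\I\big[p_i\le\min(\widetilde p_i(w),\widetilde p_i(x))\big]=\Pr[A,\ x\le W_0,\ s\le W_1].
\]
Consequently,
\begin{equation}\label{eq:D}
\varepsilon D_\varepsilon(x)=\Pr[A,\ x\le W_0,\ x\le X<x+\varepsilon].
\end{equation}
For bounded continuous $\psi$, Fubini's theorem yields
\[
\int\psi(x)D_\varepsilon(x)\,dx
=\mathbb E\left[\I[A]\,\frac1\varepsilon\int_{X-\varepsilon}^{X}\psi(x)\,\I[x\le W_0]\,dx\right].
\]
The inner integrand is bounded and left-continuous in $x$, so its average tends to $\psi(X)\,\I[X\le W_0]$. By bounded convergence, the right-hand side tends to $\mathbb E\big[\I[E]\,\psi(X)\big]$. The weak limit is thus $\mu(B)=\Pr[E,\ X\in B]$, whose total mass is $\Pr[E]$. Taking $\psi=1$ gives the last claim. \qed

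\section{The derivative in Theorem~\ref{thm:diff}}\label{app:der}

Nothing above depends on this section. It confirms that the weak limit agrees with the usual rule of differentiating where possible and placing a point mass at each jump.

\begin{proposition}
As $\varepsilon\downarrow0$, $\varepsilon D_\varepsilon(x)\to\mu(\{x\})$ for every $x$, and $D_\varepsilon$ converges almost everywhere to the density of the absolutely continuous part of $\mu$. Hence \eqref{eq:diff} holds with the ordinary right derivative if and only if $\mu$ is absolutely continuous.
\end{proposition}

\begin{proof}
By \eqref{eq:D}, $\varepsilon D_\varepsilon(x)\to\Pr[A,\ x\le W_0,\ X=x]=\mu(\{x\})$.

For $\delta\ge0$, define $\mu_\delta(B)=\Pr[A,\ X\le W_0+\delta,\ X\in B]$, so that $\mu_0=\mu$. Let $f_\delta$ be the density of the absolutely continuous part of $\mu_\delta$. For $0<\varepsilon\le\delta$, Equation~\eqref{eq:D} implies
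\[
\mu_0\big([x,x+\varepsilon)\big)\le\varepsilon D_\varepsilon(x)\le\mu_\delta\big([x,x+\varepsilon)\big).
\]
For any finite Borel measure $\nu$ on $\real$, the ratio $\nu([x,x+\varepsilon))/\varepsilon$ converges almost everywhere to the density of the absolutely continuous part of $\nu$ (Folland, 1999, Theorem~3.22). So, almost everywhere and for all $m=1,2,\dots$,
\[
f_0\le\liminf_{\varepsilon\downarrow0}D_\varepsilon\le\limsup_{\varepsilon\downarrow0}D_\varepsilon\le f_{1/m}.
\]
Since $\mu_{1/m}-\mu_0$ is a nonnegative measure,
\[
\int(f_{1/m}-f_0)\,dx\le\Pr[W_0<X\le W_0+1/m]\to0.
\]
Thus $\inf_mf_{1/m}=f_0$ almost everywhere, and $D_\varepsilon\to f_0$ almost everywhere. Finally, $\int f_0\,dx=\mu(\real)$ exactly when $\mu$ has no singular part.
\end{proof}

Point masses do occur. For the MMU with reference prices $\bp'$, we have $W_1=y-\max_c(R'_c-p'_c)=y$ on $T$, so $\mu$ is concentrated at $y-z$. Equation~\eqref{eq:push} covers this case without special treatment.

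\end{document}
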